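\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\m{\mathbb}
\def\O{\mathcal O}
\def\p{\mathfrak p}
\def\fP{\mathfrak P}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}

\begin{document}
\title{Quaternionic surfaces and\\ canonical covers of degree $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A canonical cover is a surface of general type whose canonical map has degree $d>1$ onto a surface of positive geometric genus. To our knowledge, examples were known only for $d=2,3$ and for $d=5,$ $p_g=4.$ We construct canonical covers of degree $4$ with $p_g=4,5,6$ and $7.$

They are quotients of the bidisk by arithmetic groups, with $q=0$ and $K^2=8(p_g+1).$ In each case the canonical map is a $\m Z_2^2$-cover branched only at nodes, followed by a birational morphism.
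\end{abstract}

\section{Introduction}

Let $X$ be a minimal surface of general type whose canonical map has degree $d$ onto a surface $W.$ Beauville \cite[Thm 3.1]{Be} has shown that either $p_g(W)=0,$ or $p_g(W)=p_g(X)$ and $W$ is itself the birational canonical image of a surface of general type. In the second case, if $d>1,$ one says that $X$ is a \emph{canonical cover}. The inequalities of Castelnuovo and Bogomolov--Miyaoka--Yau then give
\begin{equation}\label{ineq}
d\,(3p_g(X)-7)\le K_X^2\le 9(p_g(X)+1),
\end{equation}
hence $d\le 9.$ Recently Borisov, Rito and Roulleau \cite{BoRiRo} have excluded $d=9.$

The first examples, due to Van der Geer and Zagier \cite{GeZa}, Beauville \cite{Be} and Catanese \cite{Ca}, are double covers of quintics with $20$ nodes. Many more double covers are now known, see \cite{CiPaTo}. Pardini \cite{Pa} and Tan \cite{Ta1} have given examples with $d=3$ and with $d=5,$ $p_g=4.$ In their survey, Mendes Lopes and Pardini \cite[\S 5]{MePa1} ask which pairs $(d,p_g)$ with $d>3$ occur. To our knowledge, $(5,4)$ was the only such pair known. In particular there was no example of degree $4,$ and none with $d>3$ and $p_g>4.$

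In this paper we show that the pairs
$$(d,p_g)=(4,4),\ (4,5),\ (4,6),\ (4,7)$$
all occur (Theorem \ref{main}). For $d=4$ the inequality (\ref{ineq}) allows $4\le p_g\le 12.$ We do not decide the values $8\le p_g\le 12,$ nor any case with $d\ge5.$

We follow a scheme of Tan \cite[Theorem I]{Ta2}. One starts with a cover between two surfaces with $\chi=1,$ branched only at singular points, and pulls it back by an \'etale cover of the base. This gives a cover $X\to\Sigma$ with $\chi(\O_X)=\chi(\O_\Sigma).$ If $X$ is regular, its canonical map factors through $\Sigma.$ In our case the base is a numerical Campedelli surface ($p_g=0,$ $K^2=2$) with six nodes. Such surfaces have been obtained from products of curves by Bauer, Catanese, Grunewald and Pignatelli \cite{BaCaGrPa}, and as $\m Z_2^2$-quotients of quaternionic fake quadrics by D\v zambi\'c and Roulleau \cite{DzRo}. Quaternionic fake quadrics go back to Kuga and Shavel \cite{Sh}, and their commensurability classes are studied in \cite{LiStVo}.

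There are two difficulties: the base must have a large \'etale cover, and $X$ must be regular. The second one disappears for irreducible quotients of the bidisk, because all of them are regular. So our strategy is to look for irreducible lattices of Euler number $1$ whose elements of finite order all lie in a normal congruence subgroup of index $N\ge5.$ We find one for each of $N=5,6,7,8,$ and it gives a canonical cover with $p_g=N-1.$

The paper is organized as follows. Section \ref{s2} collects the facts on quaternion algebras that we need. In Section \ref{s3} we state the theorem and reduce it to the existence of certain triples of lattices. These are constructed in Sections \ref{s4}, \ref{s5} and \ref{s6}. Four values of zeta functions are computed in the Appendix.

\bigskip
\noindent{\bf Notation}

Varieties are complex and projective. For a singular surface, $p_g$ and $q$ are those of a resolution. A node is a singularity of type $\mathsf A_1.$ We write $\m Z_n$ for the cyclic group of order $n,$ $\m H$ for the upper half plane and $\equiv$ for linear equivalence or congruence. The reduced norm and trace of a quaternion are $\nrd$ and $\trd.$

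\section{Quaternionic surfaces}\label{s2}

Let $k$ be a totally real field of degree $n.$ For a prime $\p$ of $k,$ let $r(\p)$ be the order of its residue field. Let $B$ be a quaternion algebra over $k$ which is split at exactly two real places and ramified at some finite prime. Let $O\subset B$ be an Eichler order of squarefree level $\mathfrak n,$ and $O^1$ its group of elements of reduced norm $1.$

Denote by $B^+$ the group of elements of $B$ with totally positive reduced norm. The group $B^+/k^*$ acts on $\m H^2$ through the two split places. A nontrivial element acts nontrivially on both factors. Hence it has at most one fixed point, and a finite group fixing a point is cyclic. By a \emph{lattice} we mean a subgroup of $B^+/k^*$ commensurable with $O^1/\{\pm1\}.$

We use the following standard facts, see \cite{Vi}, \cite{Sh} and \cite{MaSh}.

\begin{itemize}
\item[(a)] Lattices are discrete, cocompact and irreducible. Their orbifold Euler number $e$ is multiplicative in the index, and
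\begin{equation}\label{vol}
e(O^1/\{\pm1\})=2^{3-n}\,|\zeta_k(-1)|\prod_{\p\ \rm ramified}(r(\p)-1)\prod_{\mathfrak q\mid\mathfrak n}(r(\mathfrak q)+1).
\end{equation}
If $\Lambda$ is a torsion free lattice, then $X=\m H^2/\Lambda$ is a smooth surface with ample canonical class, and
$$K_X^2=2e(\Lambda),\qquad \chi(\O_X)=e(\Lambda)/4,\qquad q(X)=0.$$
The last equality is the theorem of Matsushima and Shimura.

\item[(b)] (Strong approximation.) The group $B^1$ of elements of reduced norm $1$ is dense in its group of finite adelic points. In particular $O^1$ is dense in $\prod_v O_v^1.$

\item[(c)] Let $\p$ be ramified in $B$ and $r=r(\p).$ Then $B_\p$ is a division algebra with valuation $\nu=v_\p\circ\nrd,$ valuation ring $O_\p,$ maximal ideal $\fP$ and residue field $\m F_{r^2}.$ Conjugation by an element of odd valuation induces $x\mapsto x^r$ on the residue field. Put
$$U(\fP^j):=\{x\in O^1: x\equiv1 \bmod \fP^j\}.$$
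Then $O^1/U(\fP)$ is the cyclic group of order $r+1$ in $\m F_{r^2}^*.$ For $j\ge1,$ the group $U(\fP^j)/U(\fP^{j+1})$ is elementary abelian, of order $r^2$ if $j$ is odd and of order $r$ if $j$ is even.
\end{itemize}

The orders in (c) follow from (b) and from $\nrd(1+\fP^j)=1+\p^{\lceil j/2\rceil}$ in $B_\p.$

If $x\in O^1\setminus\{\pm1\}$ has finite order modulo $\pm1,$ then $x$ is a root of unity of some order $l\ge3$ with $2\cos(2\pi/l)\in k.$ Notice also that the characteristic polynomial of a noncentral element of $B$ stays irreducible over $k_\p$ for every ramified $\p.$

We will enlarge $O^1$ by an Atkin--Lehner element. Suppose that a ramified prime $\p$ has a totally positive generator $\varpi,$ and define
$$\Delta:=\{x\in B^*:\ \nrd x\in\varpi^{\m Z},\ x\in O_v^*\ \text{for all primes}\ v\ne\p\}.$$

\begin{lemma}\label{AL}
There is $w\in\Delta$ with $\nrd w=\varpi.$ It satisfies $w^2/\varpi\in O^1$ and $w^2/\varpi\equiv-1\bmod\fP.$ The image $\Gamma_\varpi$ of $\Delta$ in $B^+/k^*$ contains $O^1/\{\pm1\}$ with index $2.$
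\end{lemma}

\noindent{\bf Proof:}\\
By the Hasse--Schilling theorem there is $b\in B$ with $\nrd b=\varpi.$ For each $v\ne\p$ choose $w_v\in O_v^*$ of reduced norm $\varpi,$ with $w_v=b$ for almost all $v.$ By (b) there is $u\in B^1$ with $u\in O_v^1w_vb^{-1}$ for all $v\ne\p.$ Put $w:=ub.$

If $x\in\Delta$ has norm $\varpi^{2j},$ then $x/\varpi^j\in O^1.$ This gives the index, and shows that $w^2/\varpi\in O^1.$ Finally $w\in\fP,$ so $\trd w\in\p$ and
$$w^2/\varpi=-1+(\trd w/\varpi)\,w\equiv-1\bmod\fP.\eqno\square$$

\section{The canonical covers}\label{s3}

\begin{theorem}\label{main}
For each $p\in\{4,5,6,7\}$ there is a smooth surface $X$ with ample canonical class and
$$p_g(X)=p,\qquad q(X)=0,\qquad K_X^2=8(p+1),$$
whose canonical map is a morphism of degree $4$ onto a surface $W\subset\m P^{p-1}$ of degree $2(p+1)$ with $p_g(W)=p.$

More precisely, $\m Z_2^2$ acts on $X$ with isolated fixed points, the quotient $\Sigma$ has $6(p+1)$ nodes and no other singularities, and the canonical map of $X$ is the quotient map followed by a birational morphism $\Sigma\to W.$
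\end{theorem}

Let $(N,m)$ be one of the pairs $(5,5),$ $(6,6),$ $(7,7),$ $(8,4).$ We say that lattices $\Lambda'\subset\Lambda\subset\Gamma$ form an \emph{$N$-triple} if:
\begin{itemize}
\item[(i)] $e(\Gamma)=1;$
\item[(ii)] $\Lambda$ is normal in $\Gamma$ and contains all its elements of finite order, and $Q:=\Gamma/\Lambda$ has order $N$ and contains an element of order $m;$
\item[(iii)] $\Lambda'$ is torsion free and normal in $\Lambda,$ with $\Lambda/\Lambda'\cong\m Z_2^2.$
\end{itemize}

\begin{proposition}\label{crit}
Given an $N$-triple, the surfaces $X=\m H^2/\Lambda'$ and $\Sigma=\m H^2/\Lambda$ satisfy Theorem \ref{main} for $p=N-1,$ except possibly if $N=5$ and $\Sigma$ has an involution which commutes with $Q.$
\end{proposition}

Propositions \ref{p8}, \ref{p6} and \ref{p57} below give an $N$-triple for each $N,$ and Proposition \ref{noinv} rules out the exception. So they complete the proof of the theorem. We need one lemma.

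\begin{lemma}\label{div}
Let $\m Z_m$ act on smooth surfaces $S'$ and $W',$ freely on $S',$ and let $f:S'\to W'$ be an equivariant morphism of degree $\delta>0.$ If $p_g(W')=q(W')=0,$ then $m$ divides $\delta.$
\end{lemma}

\noindent{\bf Proof:}\\
By the holomorphic Lefschetz formula, a generator of $\m Z_m$ fixes a point of $W'.$ This point has a class in the equivariant cohomology $H^4_{\m Z_m}(W',\m Z).$ Its pullback lies in $H^4_{\m Z_m}(S',\m Z)=H^4(S'/\m Z_m,\m Z)$ and maps to $\delta$ in $H^4(S',\m Z)=\m Z.$ But the image of $H^4(S'/\m Z_m,\m Z)$ is $m\m Z.$ \hfill$\square$

\bigskip
\noindent{\bf Proof of Proposition \ref{crit}:}\\
\emph{Step 1: the invariants.} We have $e(\Lambda')=4N,$ so (a) gives
$$K_X^2=8N,\qquad q(X)=0,\qquad p_g(X)=N-1.$$
The group $\m Z_2^2$ acts on $X$ with isolated fixed points and cyclic stabilizers. So the singularities of $\Sigma$ are nodes, $K_\Sigma$ is ample with pullback $K_X,$ and $K_\Sigma^2=2N.$

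By (ii), $Q$ acts freely on $\Sigma,$ hence on its minimal resolution $S.$ Therefore $N$ divides $\chi(\O_S).$ On the other hand $q(S)=0$ and $p_g(S)\le p_g(X),$ so $1\le\chi(\O_S)\le N.$ Thus $p_g(S)=N-1,$ and every $2$-form on $X$ comes from $S.$ The holomorphic Lefschetz formula shows that each involution in $\m Z_2^2$ has $4N$ fixed points, so $\Sigma$ has $6N$ nodes.

It remains to prove that $|K_S|$ is base point free and defines a birational map.

\medskip
\emph{Step 2: the canonical image is a surface.} Otherwise, since $q(S)=0,$ the moving part of $|K_S|$ is $aF,$ where $F$ moves in a $Q$-invariant rational pencil and $a\ge N-2.$ Then
$$0<K_SF\le 2N/(N-2)<4.$$
The subgroup $\m Z_m\subset Q$ preserves some member of the pencil. This member and $K_S$ are pullbacks from $S/\m Z_m,$ so $m$ divides $K_SF.$ This contradicts $m\ge4.$

\medskip
\emph{Step 3: the base locus.} Let $W\subset\m P^{N-2}$ be the canonical image and $\delta$ the degree of $S\dashrightarrow W.$ Choose $Q$-equivariant resolutions $W'\to W$ and $\mu:S'\to S$ such that $S'\to W'$ is a morphism. Write $\mu^*K_S\equiv M+Z,$ where $|M|$ is the moving part, which is free, and $Z$ is the fixed part.

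The group $Q$ acts freely on $S',$ and both $\mu^*K_S$ and $Z$ are pullbacks from $S'/Q.$ So $N$ divides $M^2=\delta\deg W.$ Moreover
$$2N-M^2=\mu^*K_S\cdot Z+MZ\ge0.$$
If equality holds, then $\mu^*K_S\cdot Z=Z^2=0,$ so $Z=0$ by the index theorem. Hence
\begin{equation}\label{two}
\delta\deg W\in\{N,2N\},\ \text{ and $|K_S|$ is base point free if $\delta\deg W=2N.$}
\end{equation}

\emph{Step 4: $p_g(W)>0.$} Suppose not. Since $q(W')=0,$ Lemma \ref{div} shows that $m$ divides $\delta.$ As $W$ is nondegenerate, $\deg W\ge N-3,$ so $\delta\le 2N/(N-3).$ For $N=6,7,8$ this bound is smaller than $m.$

So $N=\delta=5,$ $W$ is a quadric, and by (\ref{two}) the map $\Sigma\to W$ is a finite morphism. If $W$ is a cone, the preimage of the vertex is a $Q$-invariant set of at most $5$ points. The action is free, so there are exactly $5,$ and the map is a local analytic isomorphism at each of them. In particular they are nodes, and $S$ maps to the minimal resolution of $W.$

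Thus, whether $W$ is smooth or not, a ruling of $W$ pulls back to a base point free pencil $|F|$ on $S$ with $F^2=0$ and $K_SF=5.$ This is impossible, because $K_SF+F^2$ is even.

\medskip
\emph{Step 5: the degree.} By Beauville's theorem, $W$ is now a canonical surface with $p_g(W)=N-1.$ Castelnuovo's inequality \cite[Remarque 5.6]{Be} gives $\deg W\ge 3N-10.$ For $N\ge6$ this exceeds $N,$ so (\ref{two}) forces $\delta=1$ and $\deg W=2N,$ as required.

For $N=5$ the pair $(\delta,\deg W)$ is $(1,10),$ $(1,5)$ or $(2,5).$ In the first case we are done. In the second case a general $C\in|M|$ is birational to a plane quintic, so
$$10\ge 2g(C)-2=M^2+K_{S'}M\ge 2M^2+MZ=10+MZ.$$
Then $MZ=0,$ so $Z^2\le0$ and $10=(M+Z)^2\le5,$ which is absurd. In the third case the covering involution of $\Sigma\dashrightarrow W$ is biregular, because $\Sigma$ is a canonical model. It commutes with $Q,$ because the canonical map is $Q$-equivariant. \hfill$\square$

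\bigskip
The quotient $\Sigma/Q=\m H^2/\Gamma$ is a numerical Campedelli surface with six nodes. An \'etale cover of a numerical Campedelli surface has degree at most $9$ (Xiao and Reid, see \cite{MePa2}), so this construction cannot give $p_g>8.$

\section{The surface with $p_g=7$}\label{s4}

Let $k=\m Q(y),$ with $y^3+2y^2-2y-2=0.$ This is a totally real cubic field of discriminant $148,$ so it is not Galois. The polynomial is Eisenstein at $2,$ hence $(2)=\p^3$ with $r(\p)=2.$ Let $B$ be ramified at $\p$ and at one real place, and let $O$ be a maximal order. Put $U_j:=U(\fP^j).$ Since $\nu(2)=6,$ we have $-1\in U_j$ for $j\le6.$

\begin{proposition}\label{p8}
The lattices
$$\Lambda'=U_4/\{\pm1\},\qquad \Lambda=U_3/\{\pm1\},\qquad \Gamma=U_1/\{\pm1\}$$
form an $8$-triple, and $Q$ is the quaternion group.
\end{proposition}

\noindent{\bf Proof:}\\
By (c), these are normal subgroups of $O^1/\{\pm1\},$ with
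$$[O^1:U_1]=3,\qquad [U_1:U_3]=8,\qquad U_3/U_4\cong\m Z_2^2.$$
We have $\zeta_k(-1)=-1/3$ (see the Appendix), so (\ref{vol}) gives $e(\Gamma)=1.$

Let $x\in O^1$ be a root of unity of order $l\ge3.$ The only subfield of $k$ that is Galois over $\m Q$ is $\m Q,$ so $l\in\{3,4,6\}.$ Now
$$\nrd(x-1)=2-\trd x=3,\ 2,\ 1\qquad\text{for}\qquad l=3,\ 4,\ 6.$$
So $x\notin U_1$ if $l=3$ or $6,$ while $\nu(x-1)=3$ if $l=4.$ Therefore $\Lambda$ contains all elements of finite order of $\Gamma,$ and $\Lambda'$ is torsion free.

Finally let $x\in U_1\setminus U_2.$ Then $\nu(x\pm1)=1,$ so $\nu(x^2-1)=2$ and $\nu(x^4-1)=4.$ Hence the six elements of $Q$ outside $U_2/U_3$ have order $4.$ \hfill$\square$

\section{The surface with $p_g=5$}\label{s5}

Let $k=\m Q(\sqrt{17}).$ The numbers
$$\varpi=\frac{5+\sqrt{17}}2,\qquad \varpi'=\frac{5-\sqrt{17}}2$$
are totally positive, with $\varpi\varpi'=2.$ They generate the two primes $\p,\p'$ over $2.$ Let $B$ be ramified exactly at $\p$ and $\p',$ let $O$ be a maximal order, and take $w$ as in Lemma \ref{AL}. Let $\Gamma\subset\Gamma_\varpi$ be generated by $U(\fP)$ and $w,$ and put
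$$\Lambda=\big(U(\fP)\cap U(\fP')\big)/\{\pm1\},\qquad \Lambda'=\big(U(\fP^2)\cap U(\fP')\big)/\{\pm1\}.$$

\begin{proposition}\label{p6}
These lattices form a $6$-triple, with $Q\cong\m Z_6.$
\end{proposition}

\noindent{\bf Proof:}\\
The element $w$ normalizes $U(\fP),$ and $w^2/\varpi\in U(\fP)$ by Lemma \ref{AL}. So $U(\fP)/\{\pm1\}$ has index $2$ in $\Gamma.$ It has index $3$ in $O^1/\{\pm1\},$ whose Euler number is $2/3$ because $\zeta_k(-1)=1/3.$ Hence $e(\Gamma)=1.$

The parity of $v_\p\circ\nrd$ and the reduction modulo $\fP'$ define a homomorphism
$$\Gamma\longrightarrow\m Z_2\times\m F_4^*\cong\m Z_6$$
with kernel $\Lambda.$ By (b) and (c) it is surjective, and $\Lambda/\Lambda'\cong\m Z_2^2.$

A root of unity $x\in O^1\setminus\{\pm1\}$ has order $3,$ $4$ or $6.$ As in Section \ref{s4}, it does not lie in $U(\fP)$ unless it has order $4.$ In that case $\nrd(x-1)=2,$ so $x$ lies in $U(\fP)\cap U(\fP')$ but not in $U(\fP^2).$ Thus $\Lambda'$ is torsion free, and the nontrivial elements of finite order of $U(\fP)/\{\pm1\}$ are involutions contained in $\Lambda.$

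It remains to see that the other coset of $U(\fP)/\{\pm1\}$ in $\Gamma$ contains no element $\gamma$ of finite order. Represent such a $\gamma$ by $x$ with $\nrd x=\varpi,$ and put $t=\trd x.$ By the above, $\gamma^2$ has order $1$ or $2.$

If $\gamma^2$ has order $2,$ then $0=\trd(x^2)=t^2-2\varpi.$ This is impossible, because $v_{\p'}(2\varpi)=1.$

If $\gamma^2=1,$ then $t=0$ and $x^2=-\varpi.$ In $k_{\p'}=\m Q_2,$ the number $\varpi$ is the unit root of $T^2-5T+2.$ This polynomial has value $8$ and odd derivative at $T=-1,$ so $-\varpi\equiv1\bmod 8.$ Then $-\varpi$ is a square in $k_{\p'},$ which is impossible because $B$ is ramified at $\p'.$ \hfill$\square$

\section{The surfaces with $p_g=4$ and $p_g=6$}\label{s6}

We treat the cases $N=5$ and $N=7$ together.

\medskip
\noindent\emph{The case $N=5.$} Let $k=\m Q(\sqrt5)$ and $\varpi=4+\sqrt5.$ Then $\varpi$ is totally positive and generates a prime $\p$ with $r(\p)=11.$ The prime $2$ is inert. Let $B$ be ramified exactly at $\p$ and $(2),$ and let $O$ be a maximal order. Since $\zeta_k(-1)=1/30,$
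$$e(O^1/\{\pm1\})=2\cdot\tfrac1{30}\cdot10\cdot3=2.$$
Reduction modulo the maximal ideal of $O_{(2)}$ gives a homomorphism
$$\psi:\Gamma_\varpi\longrightarrow\m F_{16}^*/\m F_4^*\cong\m Z_5,$$
which is surjective by (c).

A root of unity in $O^1\setminus\{\pm1\}$ could have order $3,4,5,6$ or $10.$ But $k_{(2)}$ contains the cube roots of unity and $k_\p=\m Q_{11}$ contains the fifth roots of unity. So only the order $4$ is possible.

\medskip
\noindent\emph{The case $N=7.$} Let $k=\m Q(\theta),$ with $\theta=2\cos(2\pi/9),$ so that $\theta^3-3\theta+1=0.$ The number $\varpi=2-\theta$ is totally positive and generates a prime $\p$ with $r(\p)=3.$ The prime $2$ is inert. Let $B$ be ramified at $\p$ and at one real place, and let $O$ be an Eichler order of level $(2).$ Since $\zeta_k(-1)=-1/9,$
$$e(O^1/\{\pm1\})=\tfrac19\cdot2\cdot9=2.$$
The order $O_{(2)}$ consists of the integral matrices which are upper triangular modulo $2.$ The ratio of the two diagonal entries modulo $2$ gives a homomorphism
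$$\psi:\Gamma_\varpi\longrightarrow\m F_8^*\cong\m Z_7,$$
which is surjective by (b).

A root of unity in $O^1\setminus\{\pm1\}$ could have order $3,4,6,9$ or $18.$ An element of order $3$ would give a root of $T^2+T+1$ in $\m F_8,$ and there is none. So again only the order $4$ is possible.

\medskip
In both cases $r:=r(\p)\equiv3\bmod8.$ Define
$$\Gamma':=\{x\in O^1:\ x^{(r+1)/2}\equiv1\bmod\fP\}/\{\pm1\}.$$

\begin{proposition}\label{p57}
For $N=5$ and $N=7,$ the lattices
$$\Lambda'=\Gamma'\cap\ker\psi,\qquad\Lambda=\ker\psi,\qquad\Gamma=\Gamma_\varpi$$
form an $N$-triple.
\end{proposition}

\noindent{\bf Proof:}\\
Lemma \ref{AL} gives $e(\Gamma)=1.$ By (c), $\Gamma'$ has index $2$ in $O^1/\{\pm1\}$ and is normal in $\Gamma.$ Lemma \ref{AL} also shows that the class of $w^2$ lies in $\Gamma',$ so $\Gamma/\Gamma'\cong\m Z_2^2.$

If $x^2=-1,$ then $x^{(r+1)/2}=-1,$ because $(r+1)/4$ is odd. Hence $\Gamma'$ is torsion free, and every nontrivial element of finite order of $\Gamma$ is an involution. Since $N$ is odd, these involutions lie in $\Lambda,$ and $\Gamma/\Lambda'\cong\m Z_2^2\times\m Z_N.$ \hfill$\square$

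\begin{proposition}\label{noinv}
For the $5$-triple above, no involution of $\Sigma$ commutes with $Q.$
\end{proposition}

\noindent{\bf Proof:}\\
Let $\sigma$ be an automorphism of $\Sigma$ commuting with $Q.$ We show that $\sigma\in Q.$

The universal cover of the smooth locus of $\Sigma$ is the complement of a discrete set in $\m H^2.$ So $\sigma$ lifts to an automorphism $g$ of $\m H^2.$ It normalizes $\Gamma$ and acts trivially on $\Gamma/\Lambda.$ As ${\rm Aut}(\m H^2)={\rm PSL}_2(\m R)^2\rtimes\m Z_2,$ the element $g$ also acts on the algebra $B\otimes\m R=M_2(\m R)^2.$

Consider the elements $x^2/\nrd x\in O^1,$ for $x\in\Delta.$ They are the squares of the lifts to ${\rm SL}_2(\m R)^2$ of the elements of $\Gamma.$ Hence $g$ preserves the ring $A\subset O$ that they generate. Let $v$ be a prime different from $\p$ and $(2).$ Every elementary matrix in $O_v^1$ is the square of an elementary matrix, so (b) shows that $A$ is dense in $O_v.$ Taking for $v$ the inert prime $3,$ we see that $A$ spans $B$ over $\m Q.$ Thus $g$ induces an automorphism of the ring $B.$

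The ramification set of $B$ is not invariant under ${\rm Gal}(k/\m Q),$ so this automorphism is $k$-linear. Therefore $g$ does not exchange the factors of $\m H^2,$ and by the Skolem--Noether theorem it is the class of some $b\in B^+.$ This $b$ normalizes $O_v,$ so $b\in k_v^*O_v^*,$ for all $v\ne\p,(2).$

The field $k$ has class number one and its totally positive units are squares. After multiplying $b$ by a scalar we may therefore assume that
$$\nrd b=2^i\varpi^j,\qquad i,j\in\{0,1\}.$$
If $i=1,$ then by (c) conjugation by $b$ induces $x\mapsto x^4$ on $\m F_{16},$ so it inverts $\Gamma/\Lambda\cong\m F_{16}^*/\m F_4^*.$ This is excluded. Hence $i=0$ and $b\in\Delta,$ which means that $\sigma\in Q.$ As $Q$ has odd order, $\sigma$ is not an involution. \hfill$\square$

\appendix
\section*{Appendix: zeta values}

\subsection*{The abelian fields}

For an even primitive Dirichlet character $\eta$ of conductor $f>1$ one has
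$$L(-1,\eta)=-\frac1{2f}\sum_{a=1}^{f}\eta(a)a^2.$$
For the quadratic characters of conductors $5$ and $17$ the sums are $4$ and $136,$ so $L(-1,\eta)=-2/5$ and $-4.$ For the two cubic characters of conductor $9$ the sum is $65+53\omega+41\omega^2=12(2+\omega),$ with $\omega$ a primitive cube root of unity, so $|L(-1,\eta)|^2=4/3.$ Multiplying by $\zeta(-1)=-1/12,$ we get
$$\zeta_{\m Q(\sqrt5)}(-1)=\frac1{30},\qquad \zeta_{\m Q(\sqrt{17})}(-1)=\frac13,\qquad \zeta_{\m Q(\theta)}(-1)=-\frac19.$$

\subsection*{The cubic field of discriminant $148$}

In Section \ref{s4} we showed, without using the value of $\zeta_k(-1),$ that $U_4/\{\pm1\}$ is torsion free of index $96$ in $O^1/\{\pm1\}.$ So by (a) the number $24\,|\zeta_k(-1)|$ is an integer, namely $\chi(\O_X).$ By the functional equation, $\zeta_k(-1)<0$ and
$$24\,|\zeta_k(-1)|=\frac{24\cdot148^{3/2}}{(2\pi^2)^3}\,\zeta_k(2)=5.618\ldots\times\zeta_k(2).$$
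The prime $2$ is totally ramified, $3$ and $7$ are inert, and $5$ is the product of two primes of norms $5$ and $25.$ Their Euler factors have product between $4/3$ and $1.394.$ The remaining factors have product at most
$$\prod_{\ell\ge11\ \rm prime}(1-\ell^{-2})^{-3}<1.097.$$
Hence $7.4<24\,|\zeta_k(-1)|<8.6,$ and $\zeta_k(-1)=-1/3.$

\end{document}
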